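\documentclass[fleqn]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}
\newtheorem*{Abstract}{Abstract}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C_{\tau_0,\tau_1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\TV}{\delta_{\operatorname{TV}}}

\title{A short proof of the Bernstein-von-Mises theorem for a linear model with
nonparametrically modelled time series errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{Abstract}
Kirch, Meier, Meyer and Tang obtained a Bernstein-von-Mises theorem for the coefficients of a
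linear model with stationary Gaussian errors, where Whittle's likelihood is combined with a
truncated Bernstein-Gamma prior on the spectral density. We give a short and self-contained
proof that uses no contraction rates, contiguity or entropy bounds. The posterior density is
compared directly with its normal approximation, and the required uniformity in the spectral
density comes from one elementary inequality for cosine series. The argument also covers
non-Gaussian ergodic errors and more general designs. One hypothesis, which is used in the
original proof but missing from the original statement, has to be made explicit: the truncation
level must bound the Lipschitz norm of the true spectral density, and not only its maximum.
We show that the theorem is false whenever this condition is violated.
\end{Abstract}

\textbf{MSC2010 subject classification:} 62M10 (Time series, auto-correlation, regression);
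62G20 (Asymptotic properties in nonparametric inference); 62F15 (Bayesian inference)

\section{Introduction}

A common Bayesian treatment of a stationary time series puts a nonparametric prior on its
spectral density and updates it with Whittle's likelihood. For priors built from Bernstein
polynomials, \citet{CGR04a} and \citet{MKM20} proved consistency of the resulting posterior
for Gaussian data. Both rely on the contiguity of the Whittle measure and the true law, see
\citet{CGR04b}. \citet{TKLM23} removed the Gaussian assumption by using a uniform law of
large numbers in the manner of \citet{Shalizi09}.

If the time series is the error term of a regression, the main question is how the posterior
of the coefficients behaves. \citet[Theorem~1]{KMMT24} answered it with a Bernstein-von-Mises
(BvM) theorem. Their proof, the only one we know of, verifies the conditions of a general
semiparametric theorem of \citet{GvdV17}. It involves a lower bound for the prior mass of
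shrinking Kullback-Leibler neighbourhoods, a sieve with entropy bounds and tests, a Hellinger
contraction rate and its conversion to the sup-norm, a chaining bound, a separate proof that
the coefficients concentrate at parametric rate, and finally contiguity. Related BvM theorems
are due to \citet{BK12}, to \citet{CKK19} for symmetric errors, and to \citet{Norets15} for
heteroskedastic regression, which is the form that Whittle's model takes in the frequency
domain.

We show that none of these steps is needed. The posterior density of the coefficients is their
prior density times an average of Gaussian kernels indexed by the spectral density. The average
is taken under the posterior that the spectral density would have \emph{if the coefficients were
known}. The kernels have a common integrable envelope and depend equicontinuously on the spectral
density. Plain consistency in the model without regressors is therefore enough. Both the
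equicontinuity and the consistency follow by expanding a Lipschitz function in cosines and
applying the Cauchy-Schwarz inequality.

The ingredients have predecessors. Averaging the likelihood ratio over the nuisance parameter is
the approach of \citet{BK12} and \citet{CKK19}, where concentration at parametric rate is a
separate condition. The Gaussian form of the likelihood in the coefficients is also exploited in
Lemmas~7 and~8 of \citet{KMMT24}. Our consistency and prior support lemmas are variants of
results of \citet{TKLM23}, and the reduction of Whittle's contrast to sample autocovariances goes
back to \citet{Hannan73}. The cosine inequality is a form of Bernstein's argument for the absolute
convergence of Fourier series, and the dual Sobolev norm in it was used for the integrated
periodogram by \citet{BDL08}. Our contribution is to apply that norm to the regression score and
to combine these ideas in a direct proof. Every step is proved below.

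Section~\ref{sec:model} describes the model, states the theorem and explains the condition on the
truncation level. The theorem is proved in Section~\ref{sec:proof}, with two technical lemmas
deferred to Appendix~\ref{sec:technical}. Section~\ref{sec:necessity}, which is not needed for
that proof, shows that the condition is necessary. Section~\ref{sec:discussion} concludes.

\section{Semiparametric model and Bernstein-von-Mises theorem}\label{sec:model}

The model, the likelihood and the prior are those of \citet{KMMT24}. Each of
Assumptions~\ref{ass:design}--\ref{ass:prior} below is implied by theirs.

\emph{Notation:} The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the operator
norm of a matrix, and $\|\cdot\|_1$ for the $L^1$-norm. For $u\colon[0,\pi]\to\R$, let $\Lip(u)$ be
its Lipschitz constant and $\|u\|_L=\|u\|_\infty+\Lip(u)$. We put $c_l(\omega)=\cos(l\omega)$. The
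relation $\lesssim$ means $\le$ up to a constant that depends only on the model and the prior, and
$\TV$ is the total variation distance. Expectations, $O_P$ and $o_P$ refer to the true law $P_0$ of
the data.

\subsection{Linear model with time series errors}

We observe
\[
 Z_n=X_n\theta_0+\mathbf e_n,\qquad \mathbf e_n=(e_1,\dots,e_n)^T,
\]
where $\theta_0\in\R^r$ and $X_n\in\R^{n\times r}$ is deterministic.

\begin{Assumption}\label{ass:design}
The smallest eigenvalue of $X_n^TX_n$ tends to infinity.
\end{Assumption}

\citet{KMMT24} require all eigenvalues to be of exact order $n$.

\begin{Assumption}\label{ass:errors}
The series $\{e_t\}$ is weakly stationary with mean zero and a Lipschitz spectral density $f_0>0$,
so that its autocovariances are $\gamma_0(l)=2\int_0^\pi f_0c_l\,d\omega$. For every $l\ge0$,
\begin{equation}\label{eq:lln}
 \E\Big|\frac1n\sum_{t=1}^ne_te_{t+l}-\gamma_0(l)\Big|\to0.
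\end{equation}
\end{Assumption}

\begin{Example}[Gaussian errors]
In \citet{KMMT24} the errors are Gaussian, $f_0$ is bounded away from zero, and
$\sum_{l\ge0}l^a|\gamma_0(l)|<\infty$ for some $a>1$. Then $f_0$ is continuously differentiable
and hence Lipschitz. The covariance of $e_te_{t+l}$ and $e_{t+s}e_{t+s+l}$ is
$\gamma_0(s)^2+\gamma_0(s+l)\gamma_0(s-l)$. The average in \eqref{eq:lln} thus has variance at most
$2n^{-1}\sum_{s\in\mathbb Z}\gamma_0(s)^2\to0$, and Assumption~\ref{ass:errors} holds.
\end{Example}

\begin{Example}[Ergodic errors]
By the ergodic theorem in $L^1$, \eqref{eq:lln} holds for every strictly stationary ergodic series
with mean zero and finite variance.
\end{Example}

The covariance matrix $\Sigma_n$ of $\mathbf e_n$ satisfies
$v^T\Sigma_nv=\int_{-\pi}^{\pi}|\sum_tv_t\exp(it\omega)|^2f_0(|\omega|)\,d\omega$, so that
\begin{equation}\label{eq:Sigma}
 \|\Sigma_n\|\le2\pi\|f_0\|_\infty .
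\end{equation}

\subsection{Whittle likelihood and prior}

Let $\omega_j=2\pi\lfloor j/2\rfloor/n$ for $j=1,\dots,n$. The real Fourier matrix $F_n$ is the
orthogonal matrix whose $j$th row is the unit vector in the direction of
$(\cos\omega_jt)_{t=1}^n$ if $j=1$ or $j$ is even, and of $(-\sin\omega_jt)_{t=1}^n$ otherwise.
Write $\tilde Z_n=F_nZ_n$, $\tilde X_n=F_nX_n$, $\tilde{\mathbf e}_n=F_n\mathbf e_n$ and
\[
 \Lambda_n(u)=\diag\big(u(\omega_1),\dots,u(\omega_n)\big),\qquad D_n(f)=2\pi\Lambda_n(f).
\]
Whittle's likelihood $p_W^n(Z_n|\theta,f)$ is the density of $N_n(\tilde X_n\theta,D_n(f))$
evaluated at $\tilde Z_n$.

The parameters $\theta$ and $f$ are a priori independent. The Bernstein-Gamma prior is the law of
\begin{equation}\label{eq:prior}
 f(\omega)=\sum_{j=1}^k\Phi(I_{j,k})\,k\binom{k-1}{j-1}
 \Big(\frac\omega\pi\Big)^{j-1}\Big(1-\frac\omega\pi\Big)^{k-j},
 \qquad I_{j,k}=\Big(\frac{(j-1)\pi}k,\frac{j\pi}k\Big],
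\end{equation}
a combination of Beta densities. Here $k$ has mass function $p$, and $\Phi$ is an independent Gamma
process with parameters $\alpha,\beta$. That is, $\Phi(I)$ is the sum of the heights $z$ of those
points $(x,z)$ with $x\in I$ of a Poisson process on $[0,\pi]\times(0,\infty)$ with intensity
$\alpha(x)z^{-1}\exp(-\beta(x)z)$, see \citet[Section~2]{MKM20}. For $0<\tau_0<\tau_1<\infty$ let
\[
 \cH=\{f\colon[0,\pi]\to\R \;:\; f\ge\tau_0,\ \|f\|_L\le\tau_1\},\qquad \cC=\cH\cap C^1 .
\]
We equip $\cH$ with the sup-norm, in which it is compact by the Arzel\`a-Ascoli theorem. The prior
$\Pi$ on $f$ is the law of \eqref{eq:prior} conditioned on $\cC$. This event has positive
probability by Lemma~\ref{lem:support}. The posterior formed with Whittle's likelihood is denoted
by $P_W^n(\cdot|Z_n)$.

\begin{Assumption}\label{ass:theta}
The prior on $\theta$ has a bounded Lebesgue density $g$, which is continuous and positive at
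$\theta_0$.
\end{Assumption}

\begin{Assumption}\label{ass:prior}
We have $p(k)>0$ for all $k\in\mathbb N$, and $\kappa_0\le\alpha,\beta\le\kappa_1$ almost
everywhere for some constants $0<\kappa_0\le\kappa_1<\infty$.
\end{Assumption}

The moment condition on $g$ and the tail conditions on $p$ in \citet{KMMT24} will not be needed.

\subsection{Bernstein-von-Mises result}

\begin{Theorem}\label{th:bvm}
Suppose that Assumptions~\ref{ass:design}--\ref{ass:prior} hold and that $f_0\in\cH$, that is,
$\tau_0\le\min f_0$ and $\|f_0\|_L\le\tau_1$. Put $D_{n,0}=D_n(f_0)$ and
$V_n=(\tilde X_n^TD_{n,0}^{-1}\tilde X_n)^{-1}$. Then
\begin{equation}\label{eq:bvm}
 \TV\Big[P_W^n(\theta\in\cdot\,|Z_n),\,
 N_r\big(V_n\tilde X_n^TD_{n,0}^{-1}\tilde Z_n,\,V_n\big)\Big]\to0
 \quad\text{in $P_0$-probability.}
\end{equation}
\end{Theorem}

\subsubsection{The condition on the truncation level}

Theorem~1 of \citet{KMMT24} is printed with the condition $\tau_0<\min f_0\le\max f_0<\tau_1$,
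although $\tau_1$ bounds the Lipschitz norm in the definition of $\cC$. The proof of their Lemma~5
uses that $\cC$ contains all $C^1$ functions close to $f_0$ in Lipschitz norm, which requires
$\|f_0\|_L<\tau_1$. The corresponding condition is explicit in \citet{MKM20} and \citet{TKLM23}.
Theorem~\ref{th:bvm} covers this case and also the boundary case $\|f_0\|_L=\tau_1$. In all
remaining cases the printed statement is false.

\begin{Proposition}\label{prop:nec}
Suppose that Assumptions~\ref{ass:errors}--\ref{ass:prior} hold with $r=3$ and that
$\|f_0\|_L>\tau_1$. Then there are designs with $X_n^TX_n=nI_3$ and a constant $c>0$ such that the
distance in \eqref{eq:bvm} exceeds $c$ with probability tending to one.
\end{Proposition}

\begin{Example}[Moving average errors]
The Gaussian MA(1) series with $f_0(\omega)=2+\cos\omega$ meets the printed conditions for
$\tau_0=1/2$ and $\tau_1=7/2$. Since $\|f_0\|_L=4$, Proposition~\ref{prop:nec} applies.
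\end{Example}

Under the printed conditions, \eqref{eq:bvm} therefore holds for all admissible designs if and only
if $\|f_0\|_L\le\tau_1$.

\section{Proof of Theorem~\ref{th:bvm}}\label{sec:proof}

For $f\in\cH$ put $u_f=1/(2\pi f)$, so that $D_n(f)^{-1}=\Lambda_n(u_f)$. By the definition of $\cH$,
\begin{equation}\label{eq:uf}
 \|u_f\|_L+\|\log f\|_L\lesssim1,\qquad \|u_f-u_{f_0}\|_\infty\lesssim\|f-f_0\|_\infty .
\end{equation}
For large $n$ let $B_n=(X_n^TX_n)^{-1/2}$ and $U_n=\tilde X_nB_n$. Then $\|B_n\|\to0$ and
$U_n^TU_n=I_r$. With $\theta=\theta_0+B_nh$ we have
$\tilde Z_n-\tilde X_n\theta=\tilde{\mathbf e}_n-U_nh$, and expanding the square gives
\begin{equation}\label{eq:lr}
 \ell_n(h,f):=\frac{p_W^n(Z_n|\theta_0+B_nh,f)}{p_W^n(Z_n|\theta_0,f)}
 =\exp\Big(h^TG_n(f)-\frac12h^TS_n(f)h\Big),
\end{equation}
where
\[
 G_n(f)=U_n^T\Lambda_n(u_f)\tilde{\mathbf e}_n,\qquad S_n(f)=U_n^T\Lambda_n(u_f)U_n .
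\]
Finally, let $Q_n(df)\propto p_W^n(Z_n|\theta_0,f)\,\Pi(df)$ be the posterior of $f$ for known
$\theta_0$. The next theorem reduces the problem to two properties that do not involve $h$.

\begin{Theorem}[Reduction to known coefficients]\label{th:general}
Suppose that Assumptions~\ref{ass:design} and~\ref{ass:theta} hold, that $f_0\in\cH$, and that $\Pi$
is any prior on $\cH$. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item Regularity of the score: There are random variables $T_n=O_P(1)$ such that, for all $f\in\cH$,
\[
 \|G_n(f)\|\le T_n,\qquad \|G_n(f)-G_n(f_0)\|\le T_n\|f-f_0\|_\infty^{1/4}.
\]
\item Consistency for known coefficients: $Q_n(\|f-f_0\|_\infty\ge\varepsilon)=o_P(1)$ for every
$\varepsilon>0$.
\end{enumerate}
Then \eqref{eq:bvm} holds.
\end{Theorem}

\begin{proof}
Total variation distance is unchanged by passing from $\theta$ to $h$. The normal law in
\eqref{eq:bvm} has a density proportional to $\theta\mapsto p_W^n(Z_n|\theta,f_0)$. By \eqref{eq:lr},
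the two laws to be compared therefore have densities in $h$ proportional to
\[
 q_n(h)=g(\theta_0+B_nh)\int\ell_n(h,f)\,Q_n(df)
 \qquad\text{and}\qquad q_n^0(h)=g(\theta_0)\,\ell_n(h,f_0).
\]
For nonnegative functions $q,q^0$ with finite positive integrals, the triangle inequality gives
\begin{equation}\label{eq:tv}
 \TV\Big[\frac q{\|q\|_1},\frac{q^0}{\|q^0\|_1}\Big]\le\frac{\|q-q^0\|_1}{\|q^0\|_1}.
\end{equation}
As $U_n^TU_n=I_r$, the eigenvalues of $S_n(f)$ lie between $(2\pi\tau_1)^{-1}$ and
$(2\pi\tau_0)^{-1}$. Completing the square in \eqref{eq:lr} thus yields
$\|q_n^0\|_1\ge g(\theta_0)(4\pi^2\tau_0)^{r/2}$, and it remains to show that
$\|q_n-q_n^0\|_1=o_P(1)$.

Fix $M>0$ and define the integrable, nonrandom function
\[
 H_M(h)=\big(1+M\|h\|+\|h\|^2\big)\exp\Big(M\|h\|-\frac{\|h\|^2}{4\pi\tau_1}\Big).
\]
By \eqref{eq:uf} and $\|f-f_0\|_\infty\le\tau_1$, we have
$\|S_n(f)-S_n(f_0)\|\lesssim\|f-f_0\|_\infty^{1/4}$. Together with (a) and the inequality
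$|\exp(x)-\exp(y)|\le|x-y|\exp(\max(x,y))$, this shows that on the event $\{T_n\le M\}$, for all $h$
and all $f\in\cH$,
\[
 \ell_n(h,f_0)\le H_M(h),\qquad
 |\ell_n(h,f)-\ell_n(h,f_0)|\lesssim\|f-f_0\|_\infty^{1/4}H_M(h).
\]
Since $g$ is bounded, we obtain on the same event
\[
 \|q_n-q_n^0\|_1\lesssim\|H_M\|_1\int\|f-f_0\|_\infty^{1/4}\,Q_n(df)
 +\int|g(\theta_0+B_nh)-g(\theta_0)|\,H_M(h)\,dh .
\]
The first term is $o_P(1)$ by (b), because its integrand is bounded. The second is nonrandom and
tends to zero by dominated convergence. Finally, $\limsup_nP_0(T_n>M)\to0$ as $M\to\infty$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:bvm}}

Property (a) is Lemma~\ref{lem:score} below. By Lemma~\ref{lem:support}, $\Pi$ charges every
neighbourhood of $f_0$, so property (b) follows from Lemma~\ref{lem:cons}. Hence
Theorem~\ref{th:general} applies. \qed

\medskip
Lemmas~\ref{lem:score} and~\ref{lem:cons} rest on the same inequality. For a bounded linear map
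$\mu\colon C[0,\pi]\to\R^d$, define
\[
 [\mu]^2=\sum_{l\ge0}w_l\,\|\mu(c_l)\|^2,\qquad w_l=(1+l^2)^{-3/4},
\]
and note that $\sum_lw_l<\infty$. Lemma~\ref{lem:cos} states that every Lipschitz function $u$
satisfies
\begin{equation}\label{eq:cos}
 \|\mu(u)\|\le\sqrt2\,[\mu]\,\|u\|_\infty^{1/4}\,\|u\|_L^{3/4}.
\end{equation}
To bound a random $\mu$ uniformly over a Lipschitz ball, it is thus enough to bound its moments at
one cosine at a time.

\subsection{Regularity of the score}

\begin{Lemma}\label{lem:score}
Under Assumptions~\ref{ass:design} and~\ref{ass:errors} with $f_0\in\cH$, property (a) holds.
\end{Lemma}

\begin{proof}
Let $\mu_n(u)=U_n^T\Lambda_n(u)F_n\mathbf e_n$, so that $G_n(f)=\mu_n(u_f)$. The matrix
$U_n^T\Lambda_n(c_l)F_n$ has $r$ rows and norm at most one. By \eqref{eq:Sigma},
$\E\|\mu_n(c_l)\|^2\le2\pi\tau_1r$ for all $l$, whence $\E[\mu_n]^2\lesssim1$. Now apply
\eqref{eq:cos} to $u_f$ and to $u_f-u_{f_0}$. In view of \eqref{eq:uf}, (a) holds with $T_n$ equal
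to a constant multiple of $[\mu_n]$.
\end{proof}

\subsection{Consistency for known coefficients}

\begin{Lemma}\label{lem:cons}
Suppose that Assumption~\ref{ass:errors} holds with $f_0\in\cH$ and that $\Pi$ charges every
neighbourhood of $f_0$ in $\cH$. Then property (b) holds.
\end{Lemma}

\begin{proof}
Put $\nu_n(u)=n^{-1}\tilde{\mathbf e}_n^T\Lambda_n(u)\tilde{\mathbf e}_n$ and
$\nu(u)=2\int_0^\pi uf_0\,d\omega$, and define
\[
 L_n(f)=\frac1n\sum_{j=1}^n\log f(\omega_j)+\nu_n(u_f),\qquad
 L(f)=\frac1\pi\int_0^\pi\log f\,d\omega+\nu(u_f).
\]
Then $Q_n(df)\propto\exp(-nL_n(f)/2)\,\Pi(df)$. Since $(j-1)\pi/n\le\omega_j\le j\pi/n$, the first
term of $L_n$ is a Riemann sum for the first term of $L$. By \eqref{eq:cos} and \eqref{eq:uf},
\begin{equation}\label{eq:ulln}
 R_n:=\sup_{f\in\cH}|L_n(f)-L(f)|\lesssim\frac1n+[\nu_n-\nu].
\end{equation}

We show that $[\nu_n-\nu]=o_P(1)$. Extended periodically, the $j$th row $v$ of $F_n$ satisfies
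$v_{t+l}+v_{t-l}=2c_l(\omega_j)v_t$. So $F_n^T\Lambda_n(c_l)F_n$ is the mean of the cyclic shifts by
$l$ and $-l$, and
\[
 \nu_n(c_l)=\frac1n\sum_{t=1}^ne_te_{t\oplus l},\qquad \nu(c_l)=\gamma_0(l),
\]
where $t\oplus l\in\{1,\dots,n\}$ is congruent to $t+l$ modulo $n$. Let
$d_{n,l}=|\nu_n(c_l)-\gamma_0(l)|$. The last sum differs from the one in \eqref{eq:lln} in at most
$l$ terms, each time by at most $2\gamma_0(0)$ in $L^1$. Hence $\E d_{n,l}\to0$ for fixed $l$.
Moreover, $d_{n,l}\le W_n:=\nu_n(c_0)+\gamma_0(0)$ for all $l$, and $\E W_n=2\gamma_0(0)$.
Consequently,
\[
 [\nu_n-\nu]^2\le W_n\sum_{l\ge0}w_l\,d_{n,l}=O_P(1)\,o_P(1),
\]
because the expectation of the series tends to zero by dominated convergence. By \eqref{eq:ulln},
$R_n=o_P(1)$.

The function
\[
 K(f)=L(f)-L(f_0)=\frac1\pi\int_0^\pi\Big(\frac{f_0}f-1-\log\frac{f_0}f\Big)d\omega
\]
is continuous on the compact set $\cH$ and is positive except at $f_0$. Given $\varepsilon>0$, there
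is thus an $\eta>0$ such that $K\ge2\eta$ on $\{\|f-f_0\|_\infty\ge\varepsilon\}$. The set
$\{K<\eta\}$ is a neighbourhood of $f_0$. Restricting the normalizing integral of $Q_n$ to it, we get
\[
 Q_n(\|f-f_0\|_\infty\ge\varepsilon)\le\frac{\exp(-n(\eta-2R_n)/2)}{\Pi(K<\eta)}=o_P(1).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:nec}}\label{sec:necessity}

We choose regressors that read off the spectral density at three frequencies. Since
$\|f_0\|_L>\tau_1$ and $f_0$ is continuous, there are distinct $a_1,a_2,a_3\in[0,\pi]$ with
\begin{equation}\label{eq:three}
 f_0(a_1)+\frac{f_0(a_2)-f_0(a_3)}{|a_2-a_3|}>\tau_1 .
\end{equation}
Pick distinct indices $j_1,j_2,j_3$, depending on $n$, such that $a_{i,n}:=\omega_{j_i}\to a_i$.
Let the columns of $X_n$ be the corresponding rows of $F_n$ multiplied by $\sqrt n$. Then
$X_n^TX_n=nI_3$, and $\hat\theta_n=n^{-1}X_n^TZ_n$ converges to $\theta_0$ in probability by
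\eqref{eq:Sigma}.

Put $v=\sqrt n(\theta-\hat\theta_n)$, and let $\phi_{n,f}$ be the density of three independent
centred normal variables with variances $2\pi f(a_{i,n})$, $i=1,2,3$. Whittle's likelihood equals
$\phi_{n,f}(v)$ times a factor free of $\theta$. In terms of $v$, the normal law in \eqref{eq:bvm}
therefore has density $\phi_{n,f_0}$, while the posterior density is proportional to
$g(\hat\theta_n+v/\sqrt n)\,m_n(v)$, where $m_n$ is a data-dependent mixture of the $\phi_{n,f}$
with $f\in\cH$. We have $m_n(v)\lesssim\exp(-\|v\|^2/(4\pi\tau_1))$, and by dominated convergence
\[
 \int|g(\vartheta+sv)-g(\theta_0)|\exp\Big(-\frac{\|v\|^2}{4\pi\tau_1}\Big)dv\to0
 \qquad\text{as }(\vartheta,s)\to(\theta_0,0).
\]
By \eqref{eq:tv} with $q^0=g(\theta_0)m_n$, the posterior is within $o_P(1)$ of $m_n$ in total
variation.

Now consider
\[
 \psi_n(v)=\frac1{2\pi}\Big(v_1^2+\frac{v_2^2-v_3^2}{|a_{2,n}-a_{3,n}|}\Big).
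\]
For $f\in\cH$ we have $\int\psi_n\phi_{n,f}\le\|f\|_L\le\tau_1$, and so $\int\psi_nm_n\le\tau_1$. On
the other hand, $\int\psi_n\phi_{n,f_0}$ converges to the left side of \eqref{eq:three}. For all
large $n$ and all data, the Cauchy-Schwarz inequality then gives
\[
 1\lesssim\Big(\int\psi_n(\phi_{n,f_0}-m_n)\Big)^2
 \le\|\phi_{n,f_0}-m_n\|_1\int\psi_n^2(\phi_{n,f_0}+m_n)\lesssim\|\phi_{n,f_0}-m_n\|_1 .
\]
Thus $m_n$ stays at a positive distance from $\phi_{n,f_0}$, which proves the claim. \qed

\section{Discussion}\label{sec:discussion}

The proof is short because the bounds on the score hold on the whole of $\cH$ and the
log-likelihood is exactly quadratic in $\theta$. One envelope then controls both the centre and the
tails of the posterior, and concentration at parametric rate becomes a consequence of the theorem.
No rate is needed for $f$, because the score has mean zero at every $f$.

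All estimates are made under the true law, and the errors enter only through \eqref{eq:lln} and
\eqref{eq:Sigma}. This gives the extension beyond Gaussian errors that is raised in Remark~3 of
\citet{KMMT24}. The form of the prior matters only in Lemma~\ref{lem:support}, so \eqref{eq:bvm}
holds for every prior on $\cH$ whose support contains $f_0$.

Theorem~\ref{th:bvm} describes the shape of the posterior. Whether credible sets have the nominal
frequentist coverage depends in addition on the sampling law of the centring estimator.
\citet{KMMT24} show that this can fail even for Gaussian errors, and we have not addressed that
question.

\begin{thebibliography}{99}

\bibitem[Bardet et~al.(2008)]{BDL08}
J.-M. Bardet, P.~Doukhan, and J.~R. Le\'on. Uniform limit theorems for the integrated periodogram of
weakly dependent time series and their applications to Whittle's estimate.
\emph{J. Time Series Anal.}, 29:906--945, 2008.

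\bibitem[Bickel and Kleijn(2012)]{BK12}
P.~J. Bickel and B.~J.~K. Kleijn. The semiparametric Bernstein-von Mises theorem.
\emph{Ann. Statist.}, 40:206--237, 2012.

\bibitem[Chae et~al.(2019)]{CKK19}
M.~Chae, Y.~Kim, and B.~J.~K. Kleijn. The semi-parametric Bernstein-von Mises theorem for regression
models with symmetric errors. \emph{Statist. Sinica}, 29:1465--1487, 2019.

\bibitem[Choudhuri et~al.(2004a)]{CGR04a}
N.~Choudhuri, S.~Ghosal, and A.~Roy. Bayesian estimation of the spectral density of a time series.
\emph{J. Amer. Statist. Assoc.}, 99:1050--1059, 2004a.

\bibitem[Choudhuri et~al.(2004b)]{CGR04b}
N.~Choudhuri, S.~Ghosal, and A.~Roy. Contiguity of the Whittle measure for a Gaussian time series.
\emph{Biometrika}, 91:211--218, 2004b.

\bibitem[Ghosal and van der Vaart(2017)]{GvdV17}
S.~Ghosal and A.~van der Vaart. \emph{Fundamentals of Nonparametric Bayesian Inference}.
Cambridge University Press, 2017.

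\bibitem[Hannan(1973)]{Hannan73}
E.~J. Hannan. The asymptotic theory of linear time-series models.
\emph{J. Appl. Probab.}, 10:130--145, 1973.

\bibitem[Kirch et~al.(2024)]{KMMT24}
C.~Kirch, A.~Meier, R.~Meyer, and Y.~Tang. Asymptotic considerations in a Bayesian linear model with
nonparametrically modelled time series innovations. arXiv:2409.16207, 2024.

\bibitem[Meier et~al.(2020)]{MKM20}
A.~Meier, C.~Kirch, and R.~Meyer. Bayesian nonparametric analysis of multivariate time series: a
matrix Gamma process approach. \emph{J. Multivariate Anal.}, 175:104560, 2020.

\bibitem[Norets(2015)]{Norets15}
A.~Norets. Bayesian regression with nonparametric heteroskedasticity.
\emph{J. Econometrics}, 185:409--419, 2015.

\bibitem[Shalizi(2009)]{Shalizi09}
C.~R. Shalizi. Dynamics of Bayesian updating with dependent data and misspecified models.
\emph{Electron. J. Stat.}, 3:1039--1074, 2009.

\bibitem[Tang et~al.(2023)]{TKLM23}
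Y.~Tang, C.~Kirch, J.~E. Lee, and R.~Meyer. Posterior consistency for the spectral density of
non-Gaussian stationary time series. \emph{Scand. J. Stat.}, 50:1152--1182, 2023.

\end{thebibliography}

\appendix
\section*{Appendix}
\section{Technical lemmas}\label{sec:technical}

\begin{Lemma}\label{lem:cos}
Inequality \eqref{eq:cos} holds for every bounded linear map $\mu\colon C[0,\pi]\to\R^d$ and every
Lipschitz function $u$ on $[0,\pi]$.
\end{Lemma}

\begin{proof}
The even $2\pi$-periodic extension of $u$ is absolutely continuous with $|u'|\le\Lip(u)$ almost
everywhere. Let $\sum_{l\ge0}b_lc_l$ be its Fourier series. Bessel's inequality for $u$ and $u'$
gives $\sum_lb_l^2\le2\|u\|_\infty^2$ and $\sum_ll^2b_l^2\le2\Lip(u)^2$. By H\"older's inequality,
\[
 \sum_{l\ge0}\frac{b_l^2}{w_l}
 \le\Big(\sum_{l\ge0}b_l^2\Big)^{1/4}\Big(\sum_{l\ge0}(1+l^2)b_l^2\Big)^{3/4}
 \le2\,\|u\|_\infty^{1/2}\|u\|_L^{3/2}.
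\]
As $\sum_lw_l<\infty$, the Cauchy-Schwarz inequality shows that $\sum_l|b_l|<\infty$. So the series
converges uniformly to $u$, and $\mu(u)=\sum_lb_l\,\mu(c_l)$. A second application of the
Cauchy-Schwarz inequality gives $\|\mu(u)\|^2\le[\mu]^2\sum_lb_l^2/w_l$.
\end{proof}

The last lemma is purely qualitative: one fixed polynomial degree suffices for each neighbourhood.

\begin{Lemma}\label{lem:support}
Let Assumption~\ref{ass:prior} hold, and let $f_*\in\cH$ and $\varepsilon>0$. With positive
probability, the random polynomial $f$ in \eqref{eq:prior} satisfies
\begin{equation}\label{eq:strict}
 \min f>\tau_0,\qquad\|f\|_L<\tau_1,\qquad\|f-f_*\|_\infty<\varepsilon .
\end{equation}
\end{Lemma}

\begin{proof}
For small $s>0$, the function $f_1=(1-s)f_*+s(\tau_0+\tau_1)/2$ satisfies \eqref{eq:strict}. Consider
its Bernstein polynomial of degree $m$, written with $x=\omega/\pi$,
\[
 f_2(\omega)=\sum_{i=0}^mf_1\Big(\frac{i\pi}m\Big)\binom mix^i(1-x)^{m-i}.
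\]
Its values are averages of values of $f_1$, and the values of its derivative
\[
 f_2'(\omega)=\sum_{i=0}^{m-1}\frac{f_1((i+1)\pi/m)-f_1(i\pi/m)}{\pi/m}\binom{m-1}ix^i(1-x)^{m-1-i}
\]
are averages of difference quotients of $f_1$. Hence $\min f_2\ge\min f_1$ and
$\|f_2\|_L\le\|f_1\|_L$. The Bernstein polynomials of a continuous function converge to it uniformly,
so $f_2$ satisfies \eqref{eq:strict} for some $m$.

Now $f_2$ has the form \eqref{eq:prior} with $k=m+1$ and positive weights in place of the
$\Phi(I_{j,k})$. The strict inequalities \eqref{eq:strict} persist under small changes of these
finitely many weights. Since $p(k)>0$ and the $\Phi(I_{j,k})$ are independent, it suffices to show
that $y<\Phi(I)<y+2\delta$ has positive probability for $I=I_{j,k}$ and any $y,\delta>0$.

Choose $0<\eta<\min(y,\delta/(\pi\kappa_1))$. The heights of the Poisson points in $I\times(0,\eta]$
have a sum with mean at most $\pi\kappa_1\eta<\delta$, so this sum is below $\delta$ with positive
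probability. The set $I\times(\eta,\infty)$ has finite intensity, and its subset
$I\times(y,y+\delta)$ has positive intensity. So with positive probability the former contains
exactly one point and this point lies in the latter. The two events are independent, and together
they imply $y<\Phi(I)<y+2\delta$.
\end{proof}

\end{document}
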